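\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pa}{\mathsf{p}}
\newcommand{\si}{\mathsf{s}}
\newcommand{\pv}{\vartheta_{\mathrm{pv}}}
\newcommand{\dist}{\operatorname{dist}}

\title{Limit Drift, Limit Law and Dimension\\ for Complex Feigenbaum Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sign of the drift of the tower decides whether the Julia set of the
period-doubling fixed point of even order $\ell$ has positive area. Levin and
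\'Swi\c atek identified the limit of the drifts, as $\ell\to\infty$, with a
principal value integral. We show that the limit exceeds that integral by an
explicit positive term. We also find the whole limit law: on the scale $\ell$
the level of a random orbit converges to a L\'evy process whose exponent is
expressed by Gamma functions. It follows that the hyperbolic dimension of the
Julia set is $2-\kappa_*/\ell+o(1/\ell)$, with a formula for $\kappa_*$.
\end{abstract}

\section{Introduction}

For even $\ell$ let $(H_\ell,\tau_\ell)$ be the unimodal solution of
\[ \tau H^2(x)=H(\tau x),\qquad H(0)=1, \]
of the form $H_\ell=E_\ell^{\ell}$, with critical point $x_{0,\ell}\in(0,1)$.
The function $E_\ell$ maps a domain $\Omega_\ell$ univalently onto a slit plane.
A restriction of $H_\ell$ is polynomial-like with range $D(0,R)$,
$1<R\le\tau_\ell$, and $J_\ell$ denotes its Julia set.

Put $A_\ell=\Omega_\ell\setminus\tau_\ell^{-1}\overline{\Omega}_\ell$. Points of
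$\tau_\ell^{-n}A_\ell$ have {\em level} $\hat m=n$, and the tower map acts on them by
$\hat T_\ell=\tau_\ell^{-n}H_\ell\tau_\ell^{n}$. Modulo scaling it becomes the map
$T_\ell=\tau_\ell^{m}H_\ell$ of $A_\ell$, where $m=\hat m\circ H_\ell$. These objects
have limits as $\ell\to\infty$, see \cite{EW,LSfeig}. By \cite{LS}, for
$\ell\le\infty$ the map $T_\ell$ preserves a probability measure $\mu_\ell$ with a
density $\gamma_\ell$. For finite $\ell$ the {\em drift} is
$\vartheta(\ell)=\int m\,d\mu_\ell$, and $J_\ell$ has positive area exactly when
$\vartheta(\ell)>0$.

Our results involve four numbers attached to the limit map. One is
$L_\infty=\log\tau_\infty$, and two others are
\[
\pv=-\frac1{L_\infty}\lim_{r\to0}\int_{A_\infty\setminus D(x_{0,\infty},r)}
\log\frac{|H_\infty(z)|}{|z|}\,d\mu_\infty,\qquad
\chi=\int\log|T_\infty'|\,d\mu_\infty .
\]
For the fourth, recall that $G_\infty(z)=H_\infty(z/\tau_\infty)$ satisfies
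\[ G_\infty^2(z)=z-a(z-x_{0,\infty})^3+\cdots,\qquad a>0. \]
Let $\gamma_0$ be the limit of $\gamma_\infty$ at $x_{0,\infty}$ and set
$\omega=\pi\gamma_0/a$.

\begin{theo}\label{t1}
The number $\omega$ is positive and
\[ \vartheta_*:=\lim_{\ell\to\infty}\vartheta(\ell)=\pv+\omega . \]
\end{theo}

Theorem 2(2) of \cite{LS} gives $\pv$ as the value of this limit, so
Theorem~\ref{t1} corrects it. The origin of the missing term is explained in
Section~\ref{sdrift}.

The limit drift is the mean of an explicit limit law. For $-4<\Re\sigma<2$ define
\[
B(\sigma)=\frac{\Gamma(\frac12-\frac\sigma4)\,\Gamma(1+\frac\sigma4)}
{\Gamma(\frac12+\frac\sigma4)\,\Gamma(1-\frac\sigma4)},\qquad
\Lambda(\sigma)=L_\infty\,\sigma\bigl(\pv+\omega B(\sigma)\bigr).
\]
We will see that $\Lambda$ is strictly convex on $(-4,2)$. It tends to $+\infty$ at
both ends, $\Lambda(0)=0$ and $\Lambda'(0)=L_\infty\vartheta_*$.

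\begin{theo}\label{t2}
Let $z$ have distribution $\mu_\ell$. As $\ell\to\infty$, the finite-dimensional
distributions of
\[ t\mapsto \frac{\log\tau_\ell}{\ell}\;
\hat m\bigl(\hat T_\ell^{\lfloor\ell t\rfloor}(z)\bigr) \]
converge to those of the L\'evy process $Y$ with
$\mathbf E\,e^{i\xi Y(t)}=e^{t\Lambda(i\xi)}$.
\end{theo}

By Stirling's formula $\Lambda(i\xi)\sim L_\infty(i\xi\pv-\omega|\xi|)$ as
$|\xi|\to\infty$. Thus $\pv$ and $\omega$ give the center and the width of the
Cauchy law seen at short times, whereas $\vartheta_*$ governs long times.

Let $\dim_{\rm hyp}J_\ell$ be the supremum of the Hausdorff dimensions of compact
invariant expanding subsets of $J_\ell$.

\begin{theo}\label{t3}
We have $0<\chi<\infty$ and
\[
\lim_{\ell\to\infty}\ell\,(2-\dim_{\rm hyp}J_\ell)=\kappa_*:=
-\frac1\chi\min_{-4<\sigma<2}\Lambda(\sigma).
\]
The constant $\kappa_*$ is finite, and it is positive if and only if
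$\vartheta_*\neq0$. If $\vartheta_*\le0$, the same limit holds for the Hausdorff
dimension of $J_\ell$.
\end{theo}

We do not determine the sign of $\vartheta_*$, and so we do not decide whether
$J_\ell$ has zero area for large $\ell$. By Theorem~\ref{t1}, the inequality which
would imply zero area is $\pv<-\omega$, rather than $\pv<0$.

The random walk on levels goes back to \cite{BKNS}. Levin and \'Swi\c atek proved
that $\dim_{\rm hyp}J_\ell\to2$ in \cite{LShd}. In \cite{LSmeas} they found the
Cauchy tails of the limit tower and proved that the area of $J_\ell$ tends to $0$. We
know of no earlier rate of convergence for the dimension. The general relation between area and
dimension is the trichotomy of Avila and Lyubich \cite{AL}. Zero area has been
verified by computer for $J_2$ in \cite{DS} and for the quartic Fibonacci map in
\cite{Z}.

Several of our tools are borrowed. Inducing on the parabolic and post-singular
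branches comes from \cite{LS}. Comparing an almost parabolic map with a vector field
is a standard device, see for example \cite{BC}. The spectral approach to limit laws
follows \cite{AD}. Dimension formulas for $\ZZ$-extensions in terms of a minimized
pressure appear in \cite{GJK1,GJK2}. Our task is to make these tools uniform in
$\ell$ and precise to order $1/\ell$.

\section{The Feigenbaum Function}
\subsection{Notation.}
From now on $\ell$ is even and sufficiently large, and we drop it from the notation.
Limit objects keep the index $\infty$. Positive constants $K,c$, and those implied by
$O(\cdot)$ and $\asymp$, do not depend on $\ell$. The area of a set $Y$ is $|Y|$, and
integrals with no measure indicated are taken with respect to area. We write
\[ L=\log\tau,\qquad h=\log|H|,\qquad G(z)=H(z/\tau). \]

\subsection{Known properties.}
\begin{fact}[\cite{EL,LSfeig}, {\cite[Section 2]{LS}}]\label{f1}
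The domain $\Omega$ is symmetric about $\RR$, and its boundary consists of countably
many analytic arcs and points. Also $[0,1]\subset\Omega\subset\tau\Omega$ and
$\overline\Omega\subset D(0,\tau)$. The map $E$ is univalent from $\Omega$ onto
\[ \CC\setminus\bigl((-\infty,-\tau^{1/\ell}]\cup[\tau^{2/\ell},\infty)\bigr) \]
and $E\circ G=-\tau^{-1/\ell}E$.
\end{fact}

Put $b_+=L$ and $b_-=2L$. The inverse branches of $\log H$,
\[ P_\pm(\zeta)=E^{-1}(\mp e^{\zeta/\ell}), \]
are univalent in $\{|\Im\zeta|<\ell\pi\}\setminus[b_\pm,\infty)$. Their values for
$|\Im\zeta|\le\ell\pi/2$ cover $\Omega\setminus\{x_0\}$. We write $P$ for either of
them. Let $\psi=P_-\circ\log$. Then $g=\tau\psi$ is the inverse branch of $G$ fixing
$x_0$. It maps each half-plane into the other, and
\begin{equation}\label{efun}
\begin{gathered}
G^2(P(\zeta))=P(\zeta-2L),\qquad
g(P_\pm(\zeta))=P_\mp(\zeta+L)\quad(\zeta\notin\RR),\\
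\psi\bigl(\Omega\setminus(-\infty,0]\bigr)=\tau^{-1}\Omega .
\end{gathered}
\end{equation}

\begin{fact}[{\cite[Theorem 2]{LSfeig}, \cite[Section 2.1]{LSmeas},
\cite[Proposition 3]{LS}}]\label{f2}
The set $\Omega_\infty$ is the union of two symmetric Jordan domains with boundaries
of zero area. It contains $[0,1]\setminus\{x_{0,\infty}\}$, and its closure lies in
$D(0,\tau_\infty)$. The two domains are the images of
$\CC\setminus[b_{\pm,\infty},\infty)$ under univalent inverse branches
$P_{\pm,\infty}$ of $\log H_\infty$, which tend to $x_{0,\infty}$ at infinity. After
the tips of the slits are aligned by a translation, $P_\pm-P_{\pm,\infty}\to0$
uniformly in $|\Im\zeta|\le\ell\pi/2$. Near $[0,1]$, $G\to G_\infty$.
\end{fact}

In particular, the indicator of $A$ converges almost everywhere to that of
$A_\infty$, and $H\to H_\infty$ on compact subsets of $\Omega_\infty$. Moreover $h$ is
uniformly bounded outside any neighborhood of $x_{0,\infty}$.

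\begin{fact}[{\cite[Theorems 1 and 2(1)]{LS}}]\label{f3}
The densities $\gamma$ are symmetric about $\RR$ and converge to $\gamma_\infty$ in
$L^1$. On a fixed disk about $x_{0,\infty}$ they have real-analytic extensions which
converge together with their derivatives.
\end{fact}

Since $\log|Tz|=Lm+h$ and $|z|\asymp1$ on $A$, we get
\begin{equation}\label{edrift}
Lm=-h+O(1),\qquad -L\,\vartheta(\ell)=\int_A(h-\log|z|)\,d\mu .
\end{equation}

\section{Estimates near the almost parabolic point}
\subsection{An explicit approximation of $h$.}
Let $s=z-x_0$ and $D=\{|s|<r_0\}$. The radius $r_0$ is fixed and small: on the disk of
radius $3r_0$ about $x_{0,\infty}$ the map $G_\infty^2$ is univalent, has derivative
close to $1$, and has no other fixed point.

Since $G'(x_0)=-\tau^{-1/\ell}$,
\[ G^2(z)-z=s\bigl(\tau^{-2/\ell}-1+O(1/\ell)\,s-(a+o(1))s^2+O(s^3)\bigr). \]
So $G^2$ has exactly two more fixed points $x_\pm$ in $D$. They are complex conjugate
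and
\begin{equation}\label{eeps}
x_\pm-x_0\sim\pm i\sqrt\epsilon,\qquad \epsilon:=|x_+-x_0|^2,\qquad
\ell\epsilon\to 2L_\infty/a .
\end{equation}
They are exchanged by $G$, and the Taylor expansion of $G$ gives
$x_++x_--2x_0=O(1/\ell)$. Define
\[
u(z)=\frac\ell2\log\frac{|s|^2}{|z-x_+||z-x_-|},\qquad
\Delta(z)=|s||z-x_+||z-x_-|,\qquad \cE=\log\frac1\Delta .
\]
As $(z-x_+)(z-x_-)=s^2+O(1/\ell)$, we have
\begin{equation}\label{eu}
|u|\le K|s|^{-2}\ \text{ for } 2\sqrt\epsilon\le|s|\le2r_0,\qquad
|u|\le\ell\,\cE\ \text{ in } D .
\end{equation}
Call $\zeta$ {\em admissible} if $|\Im\zeta|\le\ell\pi/2$ and its distance from the
slit $[b_\pm,\infty)$ is at least $1$. By Fact~\ref{f2} there is $R_0$ such that
$P(\zeta)\in D$ whenever $|\zeta|\ge R_0$ and $|\Im\zeta|\le\ell\pi/2$.

\begin{prop}\label{pmodel}
If $z=P(\zeta)$ with $\zeta$ admissible and $|\zeta|\ge R_0$, then
\[ |P'(\zeta)|\asymp\Delta(z),\qquad |h(z)-u(z)|\le K\cE(z). \]
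\end{prop}
\begin{proof}
Let $d(\zeta)$ be the minimum of $\ell$ and the distance from $\zeta$ to the slit. The
map $P$ is univalent in the $d$-neighborhood of $[\zeta-2L,\zeta]$. By \eqref{efun}
and Koebe's theorem,
\begin{equation}\label{ekoebe}
\Theta(\zeta):=\frac{-2L\,P'(\zeta)}{G^2(z)-z}=1+O(1/d),\qquad|\Theta|\asymp1 .
\end{equation}
Since $|G^2(z)-z|\asymp\Delta$, the first claim follows. Cauchy's estimate
$|P'|\le K/d$ then gives $\log(2+|\Im\zeta|)\le K\cE$.

The function $-2L/(G^2(z)-z)$ is bounded on $|s|=2r_0$. So its regular part is bounded
in $D$, and so is the sum of its three residues. The residue at $x_0$ is
$2L/(1-\tau^{-2/\ell})=\ell+O(1)$. The other two are real and equal, because
$(G^2)'(x_\pm)=|G'(x_+)|^2$. Hence they are $-\ell/2+O(1)$. The real part of a
primitive is therefore single-valued and equal to $u+O(\cE)$.

Integrate \eqref{ekoebe} from $-R_0$ to $\zeta$. If $|\zeta|\le\ell$, follow the
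negative axis and then a circle centered at $0$. Otherwise reach $\pm i\ell$ in this
way, and continue horizontally and then vertically. The path consists of admissible
points of modulus at least $R_0$, and the integral of $1/d$ along it is
$O(\log|\zeta|+|\zeta|/\ell)$. At the initial point $u$ and $\cE$ are bounded. As
$h=\Re\zeta$, we obtain
\[ |h-u|\le K\bigl(\cE+\log(2+|h|)+|h|/\ell\bigr). \]
This implies $|h|\le2|u|+K\cE$. Finally $\log(2+|u|)+|u|/\ell\le K\cE$ by \eqref{eu},
because $\log\ell\le K\cE$ when $|s|<2\sqrt\epsilon$.
\end{proof}

\subsection{Tails.}
Fix $\theta<1$, which will be taken close to $1$; constants may depend on it. Put
\[ q(t)=e^{-\theta|t|/\ell}\ \text{ for } t\le0,\qquad
q(t)=e^{-2\theta t/\ell}\ \text{ for } t\ge0 . \]

\begin{coro}\label{cder}
For admissible $\zeta$ and $t=\Re\zeta$,
\[ \dist\bigl(P(\zeta),\{x_0,x_+,x_-\}\bigr)\le \frac{Kq(t)}{(1+|t|)^{1/2}},\qquad
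|P'(\zeta)|\le \frac{Kq(t)}{(1+|t|)^{3/2}} . \]
\end{coro}
\begin{proof}
We may assume $|t|\ge R_0$. If $|s|\ge2\sqrt\epsilon$, Proposition~\ref{pmodel} and
\eqref{eu} give $|t|\le K|s|^{-2}\le K\ell$ and $|P'|\asymp|s|^3$, which suffices.
Otherwise write the distance as $\delta\sqrt\epsilon$. Then
$\Delta\asymp\epsilon^{3/2}\delta$ and
$\ell\log\delta-K\ell\le u\le-\frac\ell2\log\delta+K\ell$. By the Proposition,
\[ \delta\le K\min\bigl(e^{t/(\ell+K)},e^{-2t/(\ell+K)}\bigr). \]
Now use $\epsilon\le K(1+|t|/\ell)/(1+|t|)$. Powers of $1+|t|/\ell$ are absorbed
because $\theta<1$.
\end{proof}

Let $\cN$ be the set of points of $D$ which are not of the form $P_\pm(\zeta)$ with
$\pi<|\Im\zeta|\le\ell\pi/2$. By \eqref{efun}, $D\setminus\cN\subset A$.

\begin{lem}\label{lthin}
Up to a null set, $\cN$ is a union of sets $\cN_k$, $k\in\ZZ$, with
\[ |\cN_k|\le K(1+|k|)^{-3}q(2kL)^2, \]
such that $|u|\le K(1+|k|)$ on $\cN_k$ and $h=2kL+O(1)$ on $\cN_k\cap\Omega$.
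\end{lem}
\begin{proof}
We start with two observations. First, $u\circ G^2-u$ is harmonic in $D$, as the
singularities cancel. It is bounded on $\partial D$ by \eqref{eu}, hence in $D$.
Second, let $Q$ be a fixed compact subset of $\CC\setminus\RR$. By Koebe's theorem in
the half-planes, \eqref{efun} and Corollary~\ref{cder}, for $k\geq1$
\[ |g^{2k}(Q)|\le K|P'(2kL+i\pi)|^2\le Kk^{-3}q(2kL)^2 . \]

The set $\cN\cap\Omega$ is covered by the images $V_k$ under $P_\pm$ of the rectangles
$|\Im\zeta|\le\pi$, $2kL\le\Re\zeta<2(k+1)L$. Fix a large $k_0$. By Fact~\ref{f2}, the
sets $V_k$ with $|k|\le k_0$ stay away from $x_0$, those with $|k|\ge k_0$ lie in $D$,
and $V_{k_0}$ lies in a fixed compact set $Q$ as above. Since $G^2(V_k)=V_{k-1}$ for
$|k|\geq k_0$, the first observation bounds $u$ on $V_k$. The area of $V_k$ is bounded
by the second observation for $k>k_0$, and by Corollary~\ref{cder} for $k<-k_0$.

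Now let $z\in D\setminus\Omega$, $z\ne x_\pm$. Its $G^2$-orbit must leave $D$. Indeed,
$g^{2n}\to x_\pm$ locally uniformly in the half-planes, so an orbit remaining in $D$
would accumulate on $\overline D\cap\RR\subset\Omega$. By \eqref{efun} this would give
$z\in\Omega$. Let $k$ be the exit time. The exit point lies in
$\{r_0\le|s|\le2r_0\}\setminus\Omega$, which by Fact~\ref{f2} is contained in a fixed
compact set $Q\subset\CC\setminus\RR$. We put $z$ into $\cN_k$ and apply the two
observations again.
\end{proof}

Where $|h|$ is large the density $\gamma$ is bounded. So \eqref{edrift},
Corollary~\ref{cder} and Lemma~\ref{lthin} give
\begin{equation}\label{etail}
\mu\{\pm Lm>t\}\le K\,t^{-1}q(\mp t)^2,\qquad t>0 .
\end{equation}

\subsection{The drift integral.}\label{sdrift}
We will use the logarithmic potential of a disk:
\begin{equation}\label{epot}
\int_{|s|<r}\bigl(\log|s-b|-\log|s|\bigr)=\frac\pi2|b|^2,\qquad |b|<r .
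\end{equation}

\begin{prop}\label{pdrift}
The limit defining $\pv$ exists and $\vartheta(\ell)\to\pv+\omega$.
\end{prop}
\begin{proof}
Fix a small $r$ and let $D_r=\{|s|<r\}$. By \eqref{epot} and \eqref{eeps},
\begin{equation}\label{ekey}
\int_{D_r}u=-\frac\pi2\,\ell\epsilon\longrightarrow-\frac{\pi L_\infty}{a}
\qquad(\ell\to\infty).
\end{equation}
Proposition~\ref{pmodel} applies on $D_r\setminus\cN$, and
$\gamma(z)=\gamma(x_0)+O(|s|)$. Hence
\[
\Bigl|\int_{A\cap D_r}h\gamma-\gamma(x_0)\int_{D_r}u\Bigr|\le
K\int_{D_r}\bigl(\cE+|s||u|\bigr)+K\sum_k(1+|k|)\,|\cN_k\cap D_r| .
\]
By rescaling, the integral of $|u|$ over $|s|<2\sqrt\epsilon$ is $O(\ell\epsilon)$.
Together with \eqref{eu}, this shows that the first term is $O(r+\ell^{-1/2})$. The
second is at most $K\sum_{k\ge1}k\min(r^2,k^{-3})=O(r^{2/3})$.

The part of the integral \eqref{edrift} over $A\setminus D_r$ converges, by
Facts~\ref{f2} and~\ref{f3}, to the corresponding integral $I(r)$ for $\ell=\infty$.
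Therefore
\[ \limsup_{\ell\to\infty}\bigl|L\,\vartheta(\ell)+I(r)-L_\infty\omega\bigr|
\le Kr^{2/3}. \]
Letting $r\to0$ shows that both limits exist and are related as stated.
\end{proof}

\paragraph{Comparison with \cite{LS}.}
The limit \eqref{ekey} does not depend on $r$. It is carried by a disk of radius
$O(\ell^{-1/2})$, so no principal value for $\ell=\infty$ can detect it. In
\cite[Section 5.5]{LS} Stokes' formula is applied to $\log H$ on $\Omega\cap D_r$. For
finite $\ell$ that function jumps by $\pm i\pi\ell$ across the arc which joins $x_-$ to
$x_+$ through $x_0$, and the corresponding boundary term is left out. Both the length
of the arc and the primitive $\gamma(x_0)\bar s$ of the density on it have order
$\ell^{-1/2}$. The omitted term is thus of order one, in agreement with \eqref{ekey}.

\subsection{Large jumps.}
Write $F(x)=e^x-1-x$.
\begin{prop}\label{pjump}
Locally uniformly in $-4<\Re\sigma<2$,
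\[ \ell\int F\Bigl(\frac{\sigma Lm}{\ell}\Bigr)d\mu\longrightarrow
\frac{2L_\infty\gamma_0}{a}\int_\CC F\Bigl(\frac\sigma2\log|1+y^{-2}|\Bigr)
=L_\infty\omega\,\sigma\bigl(B(\sigma)-1\bigr). \]
\end{prop}
\begin{proof}
Choose $\theta$ so that $-4\theta<\Re\sigma<2\theta$. By \eqref{etail}, the regions
where $|Lm/\ell|$ is less than $\delta$ or greater than $1/\delta$ contribute
$O(\delta)$. So it is enough to prove convergence with $F(\sigma\,\cdot)$ replaced by a
continuous function with compact support in $\RR\setminus\{0\}$. By
Lemma~\ref{lthin}, the part of $\cN$ where $|u|$ or $|h|$ exceeds $c\ell$ has area
$O(\ell^{-2})$ and can be ignored. Off $\cN$ substitute $s=\sqrt\epsilon\,y$. Only
bounded $y$ matter, by Corollary~\ref{cder}. By Proposition~\ref{pmodel},
$Lm/\ell\to\frac12\log|1+y^{-2}|$ locally uniformly for $y\ne0,\pm i$. Finally
$\ell\epsilon\gamma\to2L_\infty\gamma_0/a$. This proves the convergence.

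To evaluate the integral, recall the complex beta integral
\[ \int_\CC|t|^{2\alpha-2}|1+t|^{2\beta-2}=\pi\,
\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(1-\alpha-\beta)}
{\Gamma(1-\alpha)\Gamma(1-\beta)\Gamma(\alpha+\beta)}, \]
valid when $\alpha,\beta,1-\alpha-\beta$ have positive real parts. The mean of
$|1+1/t|^{2\beta-2}$ over a large circle is $1+O(|t|^{-2})$. By analytic continuation,
the formula therefore persists for $1<\Re(\alpha+\beta)<2$, provided that
$|t|^{2\alpha+2\beta-4}$ is subtracted from the integrand and the integral is the limit
over disks centered at $0$. With $t=y^2$, $\alpha=\frac12-\frac\sigma4$ and
$\beta=1+\frac\sigma4$ this gives
\[ \lim_{M\to\infty}\int_{|y|<M}\bigl(|1+y^{-2}|^{\sigma/2}-1\bigr)
=\frac\pi2\,\sigma B(\sigma). \]
By \eqref{epot}, the linear term of $F$ contributes $-\pi\sigma/2$.
\end{proof}

\section{Induced maps}
\subsection{Branches and words.}
From now on we identify complex conjugate points. Then $T$ acts on $A^+=A\cap\HH$,
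where $\HH$ is the upper half-plane, and $\mu$ becomes a probability measure on $A^+$.
By \eqref{efun}, the inverse branches of $T$ are, up to reflection in $\RR$, the maps
\[ \phi_\alpha(z)=P_\pm(\log z-mL+2\pi ij),\qquad \alpha=(\pm,m,j), \]
which are defined on all of $\HH$. Here $m\in\ZZ$, the integer $j$ is restricted by
$|\Im(\log z+2\pi ij)|<\ell\pi/2$, and the triples $(-,m,0)$ with $m\ge0$ are excluded.

We call $\alpha$ a {\em letter}. For a word $w=\alpha_1\cdots\alpha_n$ let $|w|=n$, let
$m(w)$ be the sum of the values of $m$, and put
\[ \phi_w=\phi_{\alpha_1}\circ\dots\circ\phi_{\alpha_n},\qquad [w]=\phi_w(A^+),\qquad
\|w\|=|\phi_w'(i)| . \]

\begin{fact}[{\cite[Proposition 4]{LS}}]\label{f4}
Let $S=[0,\tau^{-1}]\cup\{1\}\cup[\tau,\infty)$. For each component $I$ of
$\RR\setminus S$, every $\phi_w$ continues univalently to $(\CC\setminus\RR)\cup I$.
\end{fact}

Call a subset of $\HH$ {\em safe} if it is bounded and bounded away from $S$, uniformly
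in $\ell$. By Koebe's theorem, on a safe set $|\phi_w'|\asymp\|w\|$, the function
$\log|\phi_w'|$ is $K$-Lipschitz, and $\phi_w$ is $K\|w\|$-Lipschitz.

The {\em parabolic} letter is $\pa=(-,-1,0)$ and the {\em post-singular} letter is
$\si=(+,1,0)$. By \eqref{efun}, up to reflection,
\begin{equation}\label{eps}
\phi_\pa=\tau^{-1}g\,\tau,\qquad \psi\circ\phi_\si=\tau^{-1}\psi .
\end{equation}
The other letters are {\em regular}. Let $X$ be the union of the sets $[\alpha]$ over
regular $\alpha$.

\begin{lem}\label{lsafe}
The set $A^+\setminus([\pa\pa]\cup[\si\si])$ is safe. Consequently
$\|w'w\|\asymp\|w'\|\|w\|$ unless $w$ begins with $\pa\pa$ or $\si\si$.
\end{lem}
\begin{proof}
By Fact~\ref{f2}, $A^+$ can approach $S$ only near $x_0/\tau$ and $1$. If $z\in A^+$ is
close to $x_0/\tau$, then $H(z)$ is close to $x_0$ and $z=\psi(H(z))$. So
$H(z)\in\tau A$, that is $z\in[\pa]$, and $Tz$ is again close to $x_0/\tau$. If $z$ is
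close to $1$, then so is $\tau H(z)$, and $z\in[\si\si]$. For the last claim, apply the
chain rule at a point of $X$.
\end{proof}

\subsection{Parabolic and post-singular runs.}
\begin{lem}\label{lrun}
Let $\mathsf c\in\{\pa,\si\}$, and let $w$ be a non-empty word which does not end with
$\mathsf c$. Then for $k\geq 1$
\[ \|w\mathsf c^k\|\le K\|w\|\,k^{-3/2}q\bigl(-Lm(\mathsf c^k)\bigr). \]
\end{lem}
\begin{proof}
By Lemma~\ref{lsafe} we may assume that $w$ is one letter $\alpha=(\pm,m,j)$.

Let $\mathsf c=\pa$. At the point $z_*=\tau^{-1}P_+(i\pi)$ the derivative of
$\phi_\pa^k$ is comparable to $|P'(kL+i\pi)|$, which is estimated in
Corollary~\ref{cder}. The points $\tau\phi_\pa^k(z_*)=P(kL+i\pi)$ form a safe set, by
Fact~\ref{f2}. Since $\alpha\ne\pa$, the triple $\alpha'=(\pm,m+1,j)$ is a letter, and
$\phi_\alpha(z)=\phi_{\alpha'}(\tau z)$. So $|\phi_\alpha'|\asymp\|\alpha\|$ at all
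points $\phi_\pa^k(z_*)$, and the claim follows.

Let $\mathsf c=\si$. By \eqref{eps}, $z_k=\phi_\si^k(i)\to1$ and
$\|\si^k\|\asymp\tau^{-k}$. If $j\ne0$ or $m\ge0$, then $\phi_\alpha$ extends
univalently to a fixed neighborhood of $1$, and we get the better bound
$K\|\alpha\|\tau^{-k}$. Otherwise put $n=-m\ge1$. By \eqref{efun},
\[ \phi_\alpha=\tau\,\phi_\pa^{\,n-1}\circ f,\qquad f=\psi\circ P\circ\log \]
for one of the two choices of $P$. If $P=P_+$, then $f$ is univalent near $1$ and
$f(1)<0$, because $P_+(0)\in(1,\tau)$. If $P=P_-$, then
\[ f\circ\phi_\si^k=P_-(\log\psi-kL). \]
The value of this map at $i$ tends to $x_0$, and its derivative there is at most
$Kk^{-3/2}q(-kL)$ by Corollary~\ref{cder}. In both cases the points $f(z_k)$, $k\ge0$,
form a safe set. So $\phi_\pa^{\,n-1}$ has comparable derivatives at all of them, which
finishes the proof.
\end{proof}

\subsection{The first return map.}
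Let $\cW$ be the set of words $\alpha v$, where $\alpha$ is regular and $v$ is a
possibly empty word in $\pa,\si$. The maps $\phi_w$, $w\in\cW$, are the inverse branches
of the first return map $T_X$ to $X$. On $\phi_w(X)$ the return time is $r=|w|$ and the
change of level is $N=m(w)$. A {\em run} of $v$ is a maximal block of equal letters.

\begin{prop}\label{pmom}
Let $I\subset(-4,2)$ be a compact interval containing $0$. There is $t_0\in(1,2)$ such
that for $t\in[t_0,2]$ we have $\sum_\alpha\|\alpha\|^t\le K$ and, for $\sigma\in I$ and
regular $\alpha$,
\[ \sum_{v\text{ with }n\text{ runs}}\|\alpha v\|^{t}\,(1+|v|)^{3/2}\,
e^{\sigma Lm(v)/\ell}\le K(1-c)^n\|\alpha\|^t . \]
\end{prop}
\begin{proof}
The numbers $\|\alpha\|$ are values of $|P_\pm'|$ at the centers of disjoint admissible
disks of a fixed radius. By Koebe's theorem and Proposition~\ref{pmodel},
$\sum\|\alpha\|^t\le K+K\int_D\Delta^{t-2}$. This is bounded for $5/3\le t\le2$.

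For $v=v'\mathsf c$ put
$Y(v)=\phi_{\alpha v'}([\mathsf c]\setminus[\mathsf c\mathsf c])$. By Lemma~\ref{lsafe},
\begin{equation}\label{eY}
\operatorname{diam}Y(v)\le K\|\alpha v\|,\qquad
|Y(v)|\asymp\|\alpha v\|^2\asymp|\phi_{\alpha v}(X)| .
\end{equation}
Let $\mathsf d$ be the letter in $\{\pa,\si\}$ other than $\mathsf c$. The sets
$Y(v\mathsf d^k)$, $k\ge1$, and $\phi_{\alpha v}(X)$ are disjoint subsets of $Y(v)$. So,
by Lemma~\ref{lrun}, the ratios $p_k=|Y(v\mathsf d^k)|/|Y(v)|$ satisfy
\[ \sum_k p_k\le1-3c,\qquad p_k\le Kk^{-3}q\bigl(-Lm(\mathsf d^k)\bigr)^2 . \]
Choose $\theta$ and $t_1\in(5/3,2)$ with $I\subset[-2\theta t_1,\theta t_1]$, and
consider
\begin{equation}\label{esum}
\sum_kp_k^{t/2}\,(1+k/k_0)^{3/2}\,e^{\sigma Lm(\mathsf d^k)/\ell}.
\end{equation}
For $t\ge t_1$ and $k_0\ge1$ its terms are at most $Kk^{3(1-t_1)/2}$, which is summable.
So the terms beyond a fixed index add up to less than $c$. The finitely many others add
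up to less than $1-2c$ once $t$ is close to $2$ and $k_0,\ell$ are large. Thus
\eqref{esum} is less than $1-c$.

Give a word $v$ with runs of lengths $k_i$ the weight
$|Y(v)|^{t/2}e^{\sigma Lm(v)/\ell}\prod_i(1+k_i/k_0)^{3/2}$. Words with one run have
total weight at most $K\|\alpha\|^t$, by Lemma~\ref{lrun}. Each further run multiplies
the total by at most $1-c$. It remains to use \eqref{eY} and
$1+|v|/k_0\le\prod(1+k_i/k_0)$.
\end{proof}

In particular, $r$ and $\log|T_X'|$ are bounded in $L^{3/2}(X)$.

\begin{coro}\label{cexc}
Outside a set of Hausdorff dimension at most $t_0$, all points of $A^+$ have infinite
$T$-orbits which visit $X$ infinitely often.
\end{coro}
\begin{proof}
Points with finite orbits lie in countably many analytic arcs and points. Points with
itinerary $\alpha v$, where $v$ has infinitely many runs, are covered for every $n$ by
the sets $Y(v')$ with $v'$ made of $n$ runs. They form a set of dimension at most $t_0$,
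by \eqref{eY} and Proposition~\ref{pmom}. The same holds for the images and preimages of
this set.

It remains to consider an infinite run. By \eqref{eps}, the sets $[\si^k]$ shrink to the
point $1$. The closure of $A^+$ avoids $[0,\tau^{-1}]$. The boundary values of
$\phi_\pa$ are negative on $(\tau^{-1},\tau)$ and non-real on the negative axis. So
$[\pa\pa]$ is relatively compact in $\HH$, and the sets $[\pa^k]$ shrink to a point by
the Schwarz lemma.
\end{proof}

\section{Transfer operators}
\subsection{A uniform spectral gap.}
On the space of Lipschitz functions on $X$ consider
\[ \cL f=\sum_{w\in\cW}|\phi_w'|^2\,f\circ\phi_w . \]

\begin{lem}\label{lgap}
We have $\mu(X)\asymp1$. The density $\rho$ of $\mu|_X/\mu(X)$ is $K$-Lipschitz,
$\rho\asymp1$, and $\|\cL^nf-\rho\int f\|\le K(1-c)^n\|f\|$. In particular $\gamma_0>0$.
\end{lem}
\begin{proof}
At least two of the sets $\phi_w(X)$, $w\in\cW$, have area bounded below. By bounded
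distortion, $\phi_{w_1\cdots w_n}(X)$ then occupies at most a fixed fraction of
$\phi_{w_1\cdots w_{n-1}}(X)$. Hence
\begin{equation}\label{econtr}
\|w\|\le K(1-c)^n\qquad\text{for } w\in\cW^n .
\end{equation}
We use the standard coupling argument. Let $\mathcal C_b$ be the set of probability
densities on $X$ with $b$-Lipschitz logarithm. By \eqref{econtr} and bounded distortion
there are $b,n_0$, independent of $\ell$, with
$\cL^{n_0}\mathcal C_b\subset\mathcal C_{b/2}$. For a fixed small $c$, each member of
$\mathcal C_{b/2}$ equals $c/|X|+(1-c)f$ with $f\in\mathcal C_b$. So
$\cL^{nn_0}\mathcal C_b$ has diameter at most $K(1-c)^n$. This gives a fixed density
$\rho\in\mathcal C_b$ and the stated convergence.

The measure $\mu|_X$ is $T_X$-invariant and Lipschitz functions are dense in $L^1$, so
its density is a multiple of $\rho$. By Kac's formula, $1/\mu(X)=\int r\rho\le K$. Thus
$\gamma\asymp1$ on $X$. As $x_0\in\overline X$, we get $\gamma_0>0$.
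\end{proof}

\begin{lem}\label{llyap}
The numbers $\chi_\ell=\int\log|T'|\,d\mu=\int_X\log|T_X'|\,d\mu$ converge to $\chi$, and
$0<\chi<\infty$.
\end{lem}
\begin{proof}
On $[\pa]\cup[\si]$ the function $\log|T'|$ is bounded, since for $z\in A^+$ the
arguments of $P_\pm$ in $\phi_\pa,\phi_\si$ stay in compact sets disjoint from the
slits. So on $X$ its modulus is at most $\bigl|\log|T_X'|\bigr|+Kr$, which is bounded in
$L^{3/2}$. Hence the functions $\gamma\log|T'|$ are uniformly integrable. They converge
in measure by Facts~\ref{f2} and~\ref{f3}. The two integrals agree by Kac's formula, and
they are bounded below by a positive constant because of \eqref{econtr}.
\end{proof}

\subsection{The perturbed operator.}
For $-4<\Re\sigma<2$ and real $\kappa,\eta$ put
\[ \Psi=\frac1\ell\bigl(\sigma LN+\kappa\log|T_X'|+i\eta r\bigr),\qquad
\cL_\Psi f=\cL(e^\Psi f). \]

\begin{prop}\label{peig}
The following holds as $\ell\to\infty$, uniformly on compact sets of parameters. The
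operator $\cL_\Psi$ has a simple leading eigenvalue $\lambda$, analytic in $\sigma$,
such that $\sup_n\|\lambda^{-n}\cL_\Psi^n-\cL^n\|\to0$ and
\[ \ell\,\mu(X)\log\lambda\longrightarrow\Lambda(\sigma)+\kappa\chi+i\eta . \]
\end{prop}
\begin{proof}
Write $\Psi=\Psi_1+\Psi_2$, where $\Psi_1=\sigma Lm/\ell$ depends only on the first
letter. Then
\begin{equation}\label{esplit}
e^\Psi-1=\Psi+F(\Psi_1)+\bigl[e^{\Psi_1}F(\Psi_2)+(e^{\Psi_1}-1)\Psi_2\bigr].
\end{equation}
By \eqref{etail}, $\|e^{\Psi_1}-1\|_{L^1}=O(\ell^{-1}\log\ell)$ and
$\|e^{\Psi_1}-1\|_{L^p}\to0$ for some $p>1$.

We claim that the bracket in \eqref{esplit} is $o(1/\ell)$ in $L^1$. We have
\[ |F(x)|\le K|x|^{5/4}\max(1,e^{\Re x}),\qquad
|\Psi_2|\le \frac K\ell\bigl(r+\bigl|\log|T_X'|\bigr|\bigr). \]
For any fixed $\delta>0$, both $|T_X'|^{\kappa/\ell}$ and the powers of $\log|T'_X|$ are
absorbed by a factor $K\|\alpha v\|^{-\delta}$ on $\phi_{\alpha v}(X)$. So
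Proposition~\ref{pmom}, with $t=2-\delta$, bounds the $L^1$ norm of the bracket by
\[ K\sum_{\alpha\text{ regular}}\|\alpha\|^{2-\delta}
\bigl(\ell^{-5/4}|e^{\Psi_1}|+\ell^{-1}|e^{\Psi_1}-1|\bigr). \]
Choose $\delta$ so that $2-\delta p/(p-1)\ge t_0$. Since $\|\alpha\|^2\le K|[\alpha]|$,
H\"older's inequality bounds this by
$K\ell^{-5/4}+K\ell^{-1}\|e^{\Psi_1}-1\|_{L^p}$. The claim is proved.

Each $\Psi\circ\phi_w$ is $O(1/\ell)$-Lipschitz. By bounded distortion,
\[ \|\cL_\Psi-\cL\|\le K\int_X|e^\Psi-1|+\frac K\ell\int_X|e^\Psi|
=O\Bigl(\frac{\log\ell}\ell\Bigr). \]
The gap in Lemma~\ref{lgap} is uniform. So perturbation theory \cite{Kato} provides
$\lambda$, the estimate for the powers, and the expansion
\[ \lambda=1+\int_X(e^\Psi-1)\rho+O(\ell^{-2}\log^2\ell). \]
By Kac's formula and Proposition~\ref{pjump}, respectively,
\begin{align*}
\ell\int_X\Psi\,d\mu&=\sigma L\,\vartheta(\ell)+\kappa\chi_\ell+i\eta,\\
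\ell\int_XF(\Psi_1)\,d\mu&=L_\infty\omega\,\sigma\bigl(B(\sigma)-1\bigr)+o(1).
\end{align*}
In the second line we used that $|m|=1$ off $X$. Now apply \eqref{esplit},
Proposition~\ref{pdrift} and Lemma~\ref{llyap}.
\end{proof}

\subsection{Main Theorems.}
\paragraph{Proof of Theorem~\ref{t1}.}
The limit is given by Proposition~\ref{pdrift}, and $\omega>0$ by Lemma~\ref{lgap}. The
integral in Proposition~\ref{pjump} now shows that $\Lambda$ is strictly convex and has
the L\'evy--Khintchine form. \qed

\paragraph{Proof of Theorem~\ref{t2}.}
First start in $X$, with a $K$-Lipschitz probability density $f$. Let $N_n$ and $r_n$ be
the sums of $N$ and $r$ over the first $n$ returns, and let
$n(t)=\lfloor\ell\mu(X)t\rfloor$. The joint characteristic function of
$(LN_n/\ell,r_n/\ell)$ is $\int\cL_\Psi^nf$ with $\sigma=i\xi$ and $\kappa=0$. Apply
Proposition~\ref{peig} on successive time intervals. It shows that $LN_{n(t)}/\ell$
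converges to $Y(t)$ in finite-dimensional distributions, and that $r_{n(t)}/\ell\to t$
in probability. So the number $\nu$ of returns completed by time $\ell t$ is
$n(t)+o(\ell)$ in probability.

Fix $\varepsilon>0$. For small $\delta$ and large $\ell$, the same Proposition shows
that, under $\rho$, the probability of $|N_n|>\varepsilon\ell$ is small, uniformly in
$n\le\delta\ell$. By bounded distortion this remains true, up to a factor $K$, for the
increments that follow any given sequence of returns. Stopping at the first $n$ with
$|N_n|>2\varepsilon\ell$ gives Ottaviani's inequality
\[ \mathbf P\Bigl(\max_{n\le\delta\ell}|N_n|>2\varepsilon\ell\Bigr)\le
2\,\mathbf P\bigl(|N_{\lfloor\delta\ell\rfloor}|>\varepsilon\ell\bigr). \]
Applied to a window of length $\delta\ell$ around $n(t)$, it shows that $N_\nu$ and
$N_{\nu+1}$ equal $N_{n(t)}+o(\ell)$ in probability. The level at time
$\lfloor\ell t\rfloor$ either equals $N_\nu$ or differs from $N_{\nu+1}$ by at most one
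return time. As $r$ is bounded in $L^{3/2}$, the largest of the first $K\ell$ return
times is $o(\ell)$ in probability. This proves the theorem for the initial density $f$.

Now let $z$ have law $\mu$. By Kac's construction, the times of first entry to $X$ are
tight, and the entry point has the density $\mu(X)\cL(r\rho)$. This density is
$K$-Lipschitz by Proposition~\ref{pmom}. Before the entry the level changes by $\pm1$ at
each step. So the previous case applies. \qed

\paragraph{Proof of Theorem~\ref{t3}.}
Let $\sigma_*$ be the point where $\Lambda$ is minimal. By strict convexity, $\sigma_*$
has the sign of $-\vartheta_*$, and $\kappa_*>0$ exactly when $\vartheta_*\neq0$. Take
$\eta=0$, $\sigma$ real and $t=2-\kappa/\ell$. By Proposition~\ref{peig} and bounded
distortion,
\begin{equation}\label{epart}
\sum_{w\in\cW^n}\|w\|^t\,e^{\sigma Lm(w)/\ell}\asymp\lambda^n .
\end{equation}

Next we relate the tower to $J$. The polynomial-like map has the domain
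$\Omega\cap H^{-1}(D(0,R))\subset D(0,R)$. Since $H(\tau^{-1}\Omega)\subset\Omega$,
induction shows that on level $n\ge0$ we have $\hat T=H^{2^n}$, with all intermediate
iterates in $\Omega$. Hence $\hat T$-orbits of points of $J$ have non-negative levels.
Conversely, points of positive level lie in $D(0,1)$. So a point whose $\hat T$-orbit is
infinite and has only positive levels does not escape.

\subparagraph{Upper bound.}
Let $\kappa<\kappa_*$ and $\sigma=\sigma_*$. Then $\lambda<1$ for large $\ell$. Points of
$X$ with $\sigma_*LN_n/\ell\ge-M$ for all $n$ are covered by sets $\phi_w(X)$,
$w\in\cW^n$. By \eqref{epart}, the $t$-th powers of their diameters add up to at most
$Ke^M\lambda^n$. So the points for which $\sigma_*N_n$ is bounded below form a set of
dimension at most $t$.

A compact invariant expanding set does not contain $0$, because the orbit of $0$
accumulates at the critical point. So levels are bounded on it. By Corollary~\ref{cexc}
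its dimension is at most $\max(t,t_0)=t$. If $\vartheta_*\le0$, then $\sigma_*\ge0$, and
the same bound applies to all of $J$.

\subparagraph{Lower bound.}
Let $\kappa>\kappa_*$ and fix a large $\ell$. By Proposition~\ref{peig}, the function
$\sigma\mapsto\lambda$ has a local minimum near $\sigma_*$, with value $\lambda>1$. Take
$\sigma$ to be this point. The derivative of $\log\lambda$ vanishes there. So, for any
$\delta>0$, Chebyshev's inequality and \eqref{epart} at nearby values of $\sigma$ show
that the words with $|m(w)|>\delta n$ carry an exponentially small part of the sum
\eqref{epart}. Hence, for large $n$,
\[ \sum_{w\in\cW^n,\ |m(w)|\le\delta n}\|w\|^t\ge c\,\lambda^ne^{-K\delta n}. \]

By \eqref{econtr} there is a concatenation $w_0$ of words from $\cW$ such that
$\phi_{w_0}(X)$ is relatively compact in the open set $X$. Extend each $w$ in the last
sum by $|m(w)+m(w_0)|$ copies of one of the regular letters $(+,\pm1,1)$, and then by
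$w_0$, so that the total change of level is zero. This multiplies $\|w\|$ by at least
$e^{-K\delta n}$ times a constant independent of $n$. For small $\delta$ and large $n$,
finitely many of the extended words then have an arbitrarily large sum $\sum\|w\|^t$.

The corresponding maps are contractions of bounded distortion, with disjoint images
relatively compact in $X$. By Bowen's formula their limit set has dimension at least
$t$. Levels along its orbits are bounded. Add its mirror image, and multiply by a
negative power of $\tau$ so that all these levels become positive. The forward
$H$-orbit of the resulting set is compact, expanding and non-escaping. Therefore
$\dim_{\rm hyp}J\ge2-\kappa/\ell$, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AD} J. Aaronson, M. Denker, Local limit theorems for partial sums of stationary
sequences generated by Gibbs--Markov maps, Stoch. Dyn. 1 (2001), 193--237.
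\bibitem{AL} A. Avila, M. Lyubich, Hausdorff dimension and conformal measures of
Feigenbaum Julia sets, J. Amer. Math. Soc. 21 (2008), 305--363.
\bibitem{BKNS} H. Bruin, G. Keller, T. Nowicki, S. van Strien, Wild Cantor attractors
exist, Ann. of Math. 143 (1996), 97--130.
\bibitem{BC} X. Buff, A. Ch\'eritat, Quadratic Julia sets with positive area, Ann. of
Math. 176 (2012), 673--746.
\bibitem{DS} A. Dudko, S. Sutherland, On the Lebesgue measure of the Feigenbaum Julia
set, Invent. Math. 221 (2020), 167--202.
\bibitem{EW} J.-P. Eckmann, P. Wittwer, Computer Methods and Borel Summability Applied
to Feigenbaum's Equation, Lecture Notes in Physics 227, Springer, 1985.
\bibitem{EL} H. Epstein, J. Lascoux, Analyticity properties of the Feigenbaum function,
Comm. Math. Phys. 81 (1981), 437--453.
\bibitem{GJK1} M. Gr\"oger, J. Jaerisch, M. Kesseb\"ohmer, Thermodynamic formalism for
transient dynamics on the real line, arXiv:1905.09077.
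\bibitem{GJK2} M. Gr\"oger, J. Jaerisch, M. Kesseb\"ohmer, Dimension gap and phase
transition for one-dimensional random walks with reflective boundary, arXiv:2601.05698.
\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, Springer, 1966.
\bibitem{LSfeig} G. Levin, G. \'Swi\c atek, Dynamics and universality of unimodal
mappings with infinite criticality, Comm. Math. Phys. 258 (2005), 103--133.
\bibitem{LShd} G. Levin, G. \'Swi\c atek, Hausdorff dimension of Julia sets of
Feigenbaum polynomials with high criticality, Comm. Math. Phys. 258 (2005), 135--148.
\bibitem{LSmeas} G. Levin, G. \'Swi\c atek, Measure of the Julia set of the Feigenbaum
map with infinite criticality, Ergodic Theory Dynam. Systems 30 (2010), 855--875.
\bibitem{LS} G. Levin, G. \'Swi\c atek, Limit drift for complex Feigenbaum mappings,
Ergodic Theory Dynam. Systems 41 (2021), 2428--2479. Statements are quoted from
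arXiv:1801.05303.
\bibitem{Z} R. Zhang, Zero area of quartic Fibonacci Julia sets, arXiv:2611.18993.
\end{thebibliography}
\end{document}
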